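# The ∞-category of all types in triangulated type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gratzer, Weinberger and Buchholtz recently constructed a directed univalent ∞-category $\mathsf{Cat}$ of ∞-categories in triangulated type theory, a modal variant of simplicial type theory. We remove every hypothesis on the objects. Without new axioms, we construct an ∞-category $\mathsf{Type}$ whose objects are all types and whose morphisms are all functions, and we prove a straightening theorem for it over an arbitrary base type. We recover $\mathsf{Cat}$ as a reflective full subcategory, over which our universal family restricts to the universal cocartesian family. Unlike $\mathsf{Cat}$, the type $\mathsf{Type}$ is not a subtype of the universe, and we show that no ∞-category with these objects can be. The construction uses a generic point of the directed interval to cut it into two independent intervals.

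## 1. Introduction

Types and functions ought to form an ∞-category. In homotopy type theory [Uni13], univalence identifies the ∞-groupoid of its objects with the universe $\mathcal U$. Any fixed number of coherence laws for composition can be checked by hand, but stating all of them at once is a notorious problem [CK18].

Simplicial type theory [RS17] offers another approach. It adds a directed interval $\mathbb I$, regards functions $\mathbb I\to X$ as arrows of $X$, and defines ∞-categories (hereafter *categories*) by finitely many conditions on a type. In its modal variant, *triangulated type theory* (TTT), Gratzer, Weinberger and Buchholtz constructed the category of groupoids [GWB24] and then the category $\mathsf{Cat}$ of categories [GWB26].

Both contain only special types. Horns, most pushouts of categories, and the universe itself are not categories, although they are the tools with which one reasons about categories. So the original question remains:

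> *Is there a category of all types?*

We show that there is, and that it extends $\mathsf{Cat}$.

### 1.1 Directed univalence without hypotheses

Write $\flat X$ for the type of global elements of $X$, and call $\flat$-annotated data *crisp*. The objects of a category are its crisp points. The main theorem of [GWB26] gives a subtype $\mathsf{Cat}\subseteq\mathcal U$ which classifies crisp cocartesian families, is a category, and satisfies $\hom(A,B)\simeq\flat(A\to B)$ for crisp categories $A$ and $B$.

An arrow of $\mathsf{Cat}$ is a family of types over $\mathbb I$, from which a function is recovered by the universal property of cocartesian lifts. This method cannot reach all types: a subtype of $\mathcal U$ that is a category must omit some of them (Proposition 7.1). Functoriality therefore has to be stored somewhere else.

We store it along a second interval. In the context of a variable $i:\mathbb I$, the lattices $(i=0)\to\mathbb I$ and $(i=1)\to\mathbb I$ behave as independent intervals. We move the entire shape of a type onto the first, which leaves the second free to carry functions. A *diagram* over a type $\Gamma$ is then a family over $(i=1)\to\Gamma$ that satisfies a sheaf condition and is covariant for the second interval (Definition 4.1). Both conditions are propositions, so no coherence data appears.

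**Theorem 1.1.** *In TTT there are a crisp category $\mathsf{Type}$, in the universe above $\mathcal U$, and a crisp family $\mathsf{El}:\mathsf{Type}\to\mathcal U$ with the following properties.*

1. *(Objects.) $\mathsf{El}$ induces an equivalence $\flat\mathsf{Type}\simeq\flat\mathcal U$.*
2. *(Directed univalence.) For crisp $A,B:\mathsf{Type}$ we have $\hom(A,B)\simeq\flat(\mathsf{El}\,A\to\mathsf{El}\,B)$, compatibly with identities and composition.*
3. *(Straightening.) For every crisp type $\Gamma$, the objects of the category $\Gamma\to\mathsf{Type}$ are the diagrams over $\Gamma$, and its morphisms are the maps of diagrams.*
4. *(Compatibility.) $\mathsf{El}^{-1}(\mathsf{Cat})$ is the full subcategory of $\mathsf{Type}$ spanned by the categories, and $\mathsf{El}$ maps it equivalently onto $\mathsf{Cat}$.*

The objects need not be Segal, Rezk, or even simplicial, and neither need the base $\Gamma$.

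### 1.2 Contributions and outline

Besides Theorem 1.1, we prove the following.

- No subtype of the universe that is a category contains all types, so the passage to a family $\mathsf{El}$ is forced.
- $\mathsf{Type}$ has all small limits and colimits, and $\mathsf{Cat}$ is reflective in it.
- The simplicial stability axiom of TTT follows from the other axioms.

Section 2 recalls TTT and develops some general tools. Section 3 sets up the two intervals, and Section 4 constructs $\mathsf{Type}$. Section 5 proves parts 1–3 of Theorem 1.1, without using $\mathsf{Cat}$. Section 6 proves part 4, and Section 7 contains the obstruction and the examples.

## 2. Triangulated type theory

### 2.1 Conventions and axioms

We work in TTT as presented in [GWB26, §2]. The set $\mathbb I$ is a bounded distributive lattice, and $\Delta^n=\{y_1\ge\dots\ge y_n\}\subseteq\mathbb I^n$ has vertices $0,\dots,n$. A type is *simplicial* if it is null for all the propositions $(j\le j')\vee(j'\le j)$ with $j,j':\mathbb I$. We write $\boxtimes$ for the corresponding reflection. A *category* is a simplicial, Segal and Rezk type.

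We fix a universe $\mathcal U$ of small types; other types may lie in any universe. We identify a family with its projection map. **All types, families and maps are crisp unless they depend on a bound variable such as $i:\mathbb I$.** Points are crisp only when we say so. For families $Z,Z'$ over $B$ and a map $b:X\to B$, put
$$[X,Y]=\flat(X\to Y),\qquad Z\langle b\rangle=\flat\textstyle\prod_{x}Z(b\,x),\qquad \mathsf{Map}_B(Z,Z')=\flat\prod_{z:B}(Z z\to Z' z).$$
We call $Z\langle b\rangle$ the type of *sections* over $b$. We use the following principles [GWB24, GWB26].

- **(A1)** $\flat$ commutes with $\Sigma$-types and identity types, and $[X,\sharp Y]\simeq[\flat X,Y]$. A type is *discrete*, meaning $\flat X\simeq X$, exactly when it is $\mathbb I$-null. Finite types and $\mathbb N$ are discrete.
- **(A2)** A map $g$ is an equivalence if every $[\mathbb I^n,g]$ is. Hence a map of families over $B$ is an equivalence if it is one on sections over every cube $\mathbb I^n\to B$.
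- **(A3)** For each $Y$ there is a type $Y_{\mathbb I}$ with a counit inducing $[X,Y_{\mathbb I}]\simeq[X^{\mathbb I},Y]$.
- **(A4)** $[\mathbb I^m,\mathbb I^n]$ is the set of monotone maps $2^m\to2^n$. This follows from the duality axiom and $\flat\mathbb I\simeq\mathsf{Bool}$ [GWB24, §3].

By a *colimit* we mean a pushout, a sequential colimit, or a sum indexed by a discrete type. Only these will be needed, so we never form an infinitely coherent diagram by hand.

### 2.2 Probes

For $P\subseteq2^n$, let $N(P)\subseteq\mathbb I^n$ be cut out by the inequalities
$$\textstyle\bigwedge_{v_a=1}x_a\le\bigvee_{v_a=0}x_a\qquad(v\notin P).$$
The inequality for $v$ fails at the vertex $v$ and at no other. By (A4), the maps $\mathbb I^m\to N(P)$ are thus the monotone maps $2^m\to P$. We have $N(P\cap P')=N(P)\cap N(P')$. By (A2), any subtype of a cube defined by lattice inequalities is $N$ of its set of vertices.

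If $P$ is a lattice in the induced order, we call $N(P)$ a *probe*. In that case $P$ is a retract of $2^n$, via $x\mapsto\sup_P\{p\in P\mid p\le x\}$. So $N(P)$ is a retract of a cube, and $[N(P),N(P')]$ is the set of monotone maps $P\to P'$. Cubes and simplices are probes.

**Lemma 2.1.** *Let $T$ be a probe and $t:T\to B$. For every type $S$ there are a family $R$ over $B$ and a map $\epsilon:R\langle t\rangle\to S$ inducing equivalences*
$$\mathsf{Map}_B(Z,R)\simeq[Z\langle t\rangle,S]$$
*for all $Z$. Consequently $Z\mapsto Z\langle t\rangle$ preserves colimits, and in particular so does $[T,-]$.*

*Proof.* First let $B=1$. If $T$ is a cube $K$, iterate (A3) and use $[Z,(\sharp S)_K]\simeq[Z^K,\sharp S]\simeq[[K,Z],S]$.

For general $T$, choose a cube $K$ and maps $s:T\to K$ and $r:K\to T$ with $rs=\mathrm{id}$. Let $(R_0,\epsilon_0)$ be the solution for $K$. The map $\epsilon_0\circ(sr)^*$ corresponds to an endomorphism $e$ of $R_0$. Let $R$ be the limit of the tower $R_0\xleftarrow{e}R_0\xleftarrow{e}\cdots$. The type $[T,Z]$ is the colimit of the sequence $[K,Z]\to[K,Z]\to\cdots$ with maps $(sr)^*$. Hence $[Z,R]\simeq[[T,Z],S]$, and this equivalence is induced by $\epsilon(w)=\epsilon_0(\mathrm{pr}_0\circ w\circ r)$. Denote this $R$ by $R_T(S)$.

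For general $B$, put $S'=\sum_{v:[T,B]}(v=t\to S)$. Pull back $R_T(S')\to R_T([T,B])$ along the map $B\to R_T([T,B])$ that corresponds to the identity. A map over $B$ from $Z$ to this pullback is a lift of $[T,\sum Z]\to[T,B]$ to $S'$. Such a lift is a function from the fiber $Z\langle t\rangle$ to $S$.

Finally, the comparison map $\operatorname{colim}Z_\alpha\langle t\rangle\to(\operatorname{colim}Z_\alpha)\langle t\rangle$ is now inverted by $[-,S]$ for every $S$, so it is an equivalence. ∎

**Lemma 2.2.** *Let $\mathcal Q$ be a finite collection of subtypes of $B$, closed under binary intersections. If a map of families over $B$ is an equivalence on sections over each member of $\mathcal Q$, then it is one on sections over their union.*

*Proof.* Induct on the number of members in a union. The union $U\cup V$ is the pushout of $U\leftarrow U\cap V\to V$, and $(U_1\cup\dots\cup U_{r-1})\cap U_r$ is a union of $r-1$ members. ∎

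### 2.3 Nullification and probes

**Lemma 2.3.** *Let $q:X\to B$, let $P$ be a family of propositions on $X$, and let $\bigcirc_b$ be nullification at the $P(x)$ with $q\,x=b$. Let $t:T\to B$ with $T$ a probe, and suppose that every lift $T\to X$ of $t$ satisfies $P$ everywhere. Then $Z\langle t\rangle\to(\bigcirc Z)\langle t\rangle$ is an equivalence for every family $Z$ over $B$.*

*Proof.* Fix $S$ and take $R$ from Lemma 2.1. We claim that each $R(b)$ is $\bigcirc_b$-modal, that is, that $R(q\,x)\to(P\,x\to R(q\,x))$ is an equivalence for all $x$.

On sections over a cube $u:\mathbb I^m\to X$ this is the restriction $\mathsf{Map}_B(\mathbb I^m,R)\to\mathsf{Map}_B(u^*P,R)$. By hypothesis, every lift of $t$ to $\mathbb I^m$ lands in the subtype $u^*P$. So the restriction is an equivalence by Lemma 2.1, and the claim follows from (A2).

Therefore $\mathsf{Map}_B(\bigcirc Z,R)\simeq\mathsf{Map}_B(Z,R)$. This says that $[-,S]$ inverts the map in question, and $S$ was arbitrary. ∎

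Call $g$ a *simplex equivalence* if every $[\Delta^l,g]$ is an equivalence. The first half of the next statement is an axiom in [GWB24, GWB26].

**Corollary 2.4.** *Each unit $Z\to\boxtimes Z$ is a simplex equivalence. If $Y$ is simplicial, then $[-,Y]$ inverts all simplex equivalences.*

*Proof.* A monotone map from a chain to $2^2$ lands in one of the two triangles, so Lemma 2.3 gives the first claim.

If $g$ is a simplex equivalence, then $\boxtimes g$ is therefore a simplex equivalence between simplicial types. A point of $\mathbb I^n$ has pairwise comparable coordinates exactly when it lies in $N(\sigma)$ for some chain $\sigma\subseteq2^n$. So simplicial types do not distinguish $\mathbb I^n$ from the union of the $N(\sigma)$. By Lemma 2.2 and (A2), $\boxtimes g$ is an equivalence. ∎

### 2.4 Cell complexes

Let $(K_n)_{n:\mathbb N}$ be either the cubes or the simplices. A *cell complex* is a type built from the $K_n$ by colimits. The following is a form of Brown's representability argument [Bro62].

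**Lemma 2.5.** *Let $F$ assign to each type a discrete type, with pullback maps that respect identities and composition up to homotopy. If $F$ takes colimits to limits, then there are a cell complex $X$ and a crisp $\xi:F(X)$ such that $x\mapsto x^*\xi$ is an equivalence $[K_n,X]\to F(K_n)$ for every $n$.*

*Proof.* Start with $X_0=\emptyset$. Given $\xi_m:F(X_m)$, let $e_m:[K_n,X_m]\to F(K_n)$ be $x\mapsto x^*\xi_m$. Let $X_{m+1}$ be the pushout of
$$X_m\longleftarrow\textstyle\sum_n[K_n,X_m]\times K_n\xrightarrow{\ e_m\ }\sum_nF(K_n)\times K_n .$$
Since $F$ takes sums to products, the right-hand type carries a tautological element of $F$. It agrees with $\xi_m$ over the middle type, so the two glue to an element $\xi_{m+1}$. Put $X=\operatorname{colim}X_m$, and glue the $\xi_m$ to $\xi$.

The new cells give maps $c_m:F(K_n)\to[K_n,X_{m+1}]$. By construction $e_{m+1}c_m$ is homotopic to the identity, and $c_me_m$ is homotopic to the map induced by $X_m\to X_{m+1}$. The colimit of the sequence $e_0,c_0,e_1,c_1,\dots$ is therefore both $F(K_n)$ and, by Lemma 2.1, $[K_n,X]$. Thus $F(K_n)\to[K_n,X_1]\to[K_n,X]$ is an equivalence, and $x\mapsto x^*\xi$ is a retraction of it. ∎

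Taking $F=[-,Y]$ and using (A2), we obtain an induction principle.

**Corollary 2.6 (Cell induction).** *A property of types that is closed under colimits holds for all types, provided either that it holds for cubes, or that it holds for simplices and is invariant under simplex equivalences.*

### 2.5 Category theory

We use the following known results.

- **(C1)** If $X$ is Segal or a category, then so is $\Gamma\to X$. In a Segal type, hom-types are $\mathbb I$-null and $\hom(-,x)$ is a contravariant family [RS17].
- **(C2)** A map of categories is an equivalence if it is essentially surjective and fully faithful on crisp points [GWB26, §2.4].
- **(C3)** A map $f:X\to Y$ of categories has a right adjoint if, for each crisp $y$, there are crisp $x$ and $\epsilon:\hom(fx,y)$ inducing $\hom(x',x)\simeq\hom(fx',y)$ for all crisp $x'$. The dual statement holds for left adjoints ([GWB25]; see [GWB26, §2.4]).

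## 3. Two intervals from one

### 3.1 Tests

For types $A$ and $\Gamma$, define families over $\mathbb I$ by
$$DA(i)=\big((i=0)\to A\big),\qquad C\Gamma(i)=\big((i=1)\to\Gamma\big).$$
These will be our two directions. To see them separately, we use the probes
$$T_{k,l}=\{(x,i,y):\mathbb I^k\times\mathbb I\times\Delta^l\mid x_a\ge i\ge y_b\text{ for all }a,b\},$$
regarded as types over $\mathbb I$ through the coordinate $i$. The vertices of $T_{k,l}$ form the ordinal sum $2^k\star[l]$. Its fiber over $0$ is $\mathbb I^k$, and its fiber over $1$ is $\Delta^l$. We identify $T_{k,0}$ with the subtype $y=0$.

A *test* of a type $B$ over $\mathbb I$ is a map $T_{k,l}\to B$ over $\mathbb I$. Write $B_{k,l}$ for the discrete type of these. A *test equivalence* is a map over $\mathbb I$ that induces equivalences on every $B_{k,l}$. Directly from the definitions,
$$(DA)_{k,l}\simeq[\mathbb I^k,A],\qquad(C\Gamma)_{k,l}\simeq[\Delta^l,\Gamma].\tag{1}$$

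We record three consequences. First, by Lemma 2.1, $C$ and $D$ preserve colimits up to test equivalence. Second, $C$ takes simplex equivalences to test equivalences. Third, the map
$$T_{k,l}\to D\mathbb I^k\times_{\mathbb I}C\Delta^l,\qquad(x,i,y)\mapsto(i,\lambda\_.x,\lambda\_.y)\tag{2}$$
is a test equivalence, because the tests on both sides are pairs of monotone maps $2^{k'}\to2^k$ and $[l']\to[l]$.

### 3.2 Sheaves

We now pass to families that see nothing but tests. Let $f:2^n\to2$ be monotone, and view it as a map $\mathbb I^n\to\mathbb I$. Let $\mathsf{Cov}_f\subseteq\mathbb I^n$ be the union of the *pieces*
$$N({\downarrow}a\cup\sigma),$$
where $f(a)=0$ and $\sigma$ is a nonempty chain in $f^{-1}(1)$ lying above $a$.

Each piece is equivalent over $\mathbb I$ to some $T_{k,l}$. Conversely, every test of $f:\mathbb I^n\to\mathbb I$ lands in a piece: take $a$ to be the image of the top vertex of $2^k$, and $\sigma$ the image of $[l]$.

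For $i:\mathbb I$, let $\bigcirc_i$ be nullification at the propositions $\mathsf{Cov}_f(x)$, for all $n$, $f$ and $x$ with $f\,x=i$. A family $Z$ over $B$, where $\pi:B\to\mathbb I$, is a *sheaf* if each $Z(b)$ is $\bigcirc_{\pi b}$-modal. Taking $f$ constant gives $\mathsf{Cov}_f=\emptyset$, so sheaves are contractible over $i=0$ and over $i=1$.

Nullification at a family of propositions is lex, and its universe of modal types is modal [RSS20, §3]. So the types
$$\mathcal V(i)=\{A:\mathcal U\mid A\text{ is }\bigcirc_i\text{-modal}\}$$
form a large sheaf over $\mathbb I$.

**Lemma 3.1.** *Let $B$ be a type over $\mathbb I$.*

1. *For any family $Z$ over $B$, the unit $Z\to\bigcirc Z$ is an equivalence on sections over tests.*
2. *A map of sheaves over $B$ is an equivalence if it is one on sections over tests.*
3. *The fibers of a test equivalence $g:B'\to B$ are $\bigcirc$-connected. In particular, pullback along $g$ is an equivalence on sections of any sheaf over $B$.*

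*Proof.* (1) Apply Lemma 2.3 with $X=\sum_{n,f}B\times_{\mathbb I}\mathbb I^n$ and $P=\mathsf{Cov}_f$. A lift of a test to $X$ lies in a single summand by Lemma 2.1. It is then a test of $f$, so it lands in $\mathsf{Cov}_f$.

(2) By (A2), consider a cube $b:\mathbb I^n\to B$ and put $f=\pi b$. Sections of a sheaf over $\mathbb I^n$ agree with its sections over $\mathsf{Cov}_f$. Two pieces intersect in $N({\downarrow}(a\wedge a')\cup(\sigma\cap\sigma'))$. This is another piece, unless $\sigma\cap\sigma'$ is empty. In that case it lies over $i=0$, where sheaves are contractible. Now apply Lemma 2.2 to the pieces together with the subtypes $N({\downarrow}a)$ for $f(a)=0$.

(3) The family $Z$ of fibers of $g$ has a contractible type of sections over each test. By (1) and (2), $\bigcirc Z$ is contractible. ∎

## 4. The universal diagram

### 4.1 Diagrams

Our second interval is $\mathbb J_i=C\mathbb I(i)$, with its pointwise lattice structure.

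**Definition 4.1.** A *diagram* over $\Gamma$ is a sheaf $E$ of small types over $C\Gamma$ such that, for every $i:\mathbb I$ and every path $p:\mathbb J_i\to C\Gamma(i)$, the evaluation map
$$\textstyle\prod_{e:\mathbb J_i}E(i,p\,e)\to E(i,p\,0)$$
is an equivalence. We write $\mathsf{Diag}(\Gamma)$ for the discrete type of diagrams, and $\mathsf{Map}(E,E')$ for $\mathsf{Map}_{C\Gamma}(E,E')$.

So each element over $p\,0$ has a unique *lift* along $p$, whose endpoint is its *transport*. By uniqueness, maps of diagrams preserve lifts, and lifts along constant paths are constant. Diagrams pull back along maps of types.

**Lemma 4.2.** *Let $E$ be a diagram over $\Gamma$. For all $i$ and $u:C\Delta^n(i)\to C\Gamma(i)$, evaluation $\prod_dE(i,u\,d)\to E(i,u\,0)$ is an equivalence.*

*Proof.* Given $a:E(i,u\,0)$, let $s(d)$ be its transport along $e\mapsto u(d\wedge e)$. Then $s(0)=a$, since that path is constant for $d=0$. If $a=s'(0)$ for a section $s'$, then $e\mapsto s'(d\wedge e)$ is the lift in question, so $s=s'$. The identifications used among points of $C\Delta^n(i)$ are unique, because this type is a set. ∎

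By (1), a test of $C\Gamma$ is given by a number $k$ and a simplex $\sigma:\Delta^l\to\Gamma$. Write $E_k\langle\sigma\rangle$ for the sections of $E$ over it.

**Lemma 4.3.** *A sheaf $E$ of small types over $C\Gamma$ is a diagram if and only if all the restriction maps $E_k\langle\sigma\rangle\to E_k\langle\sigma(0)\rangle$ are equivalences.*

*Proof.* Let $E$ be a diagram. By Lemma 3.1(3) and the test equivalence (2), $E_k\langle\sigma\rangle$ is the type of sections of $E$ over $D\mathbb I^k\times_{\mathbb I}C\Delta^l$. Lemma 4.2 then gives the condition.

Conversely, assume the condition. The paths in $C\Gamma(i)$ form the type $C(\Gamma^{\mathbb I})(i)$, so the evaluation map of Definition 4.1 is a map of sheaves over $C(\Gamma^{\mathbb I})$. We check it on the test given by $k$ and $v:\Delta^l\times\mathbb I\to\Gamma$. There it restricts sections of $E$ from $T_{k,l}\times_{\mathbb I}C\mathbb I$ to $T_{k,l}$, included at the endpoint $0$. Further restriction to $T_{k,0}$ is an equivalence by hypothesis. It therefore suffices to show that restriction from $T_{k,l}\times_{\mathbb I}C\mathbb I$ to $T_{k,0}$ is an equivalence.

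Let $Q=\{(x,i,y,j)\mid(x,i,y)\in T_{k,l},\ j\le i\}$, the probe with vertices $2^k\star([l]\times[1])$. Let $Q'\subseteq Q$ be the union of the subtypes $N(2^k\star\tau)$, where $\tau$ ranges over the chains in $[l]\times[1]$ containing the least element. The map $Q'\to T_{k,l}\times_{\mathbb I}C\mathbb I$ sending $j$ to $\lambda\_.j$ is a test equivalence. Indeed, tests on both sides are pairs of monotone maps $2^{k'}\to2^k$ and $[l']\to[l]\times[1]$. So we may work over $Q'$.

The subtypes $N(2^k\star\tau)$ are closed under intersection and contain $T_{k,0}$. On each of them, restriction to $T_{k,0}$ is an equivalence by hypothesis. Lemma 2.2, applied to the map $E(q)\to(q\in T_{k,0}\to E(q))$, finishes the proof. ∎

Combining this with Lemma 3.1(2), we obtain a fiberwise criterion.

**Corollary 4.4.** *A map of diagrams is an equivalence if it is one on $E_k\langle\gamma\rangle$ for all $k$ and all crisp points $\gamma$.*

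### 4.2 The construction

**Theorem 4.5.** *There are a simplicial type $\mathsf{Type}$ and a diagram $\mathbf E$ over it such that, for every type $\Gamma$, the map*
$$[\Gamma,\mathsf{Type}]\to\mathsf{Diag}(\Gamma),\qquad g\mapsto g^*\mathbf E$$
*is an equivalence.*

*Proof.* The type $\mathsf{Diag}(\Gamma)$ is a subtype of $\mathsf{Map}_{\mathbb I}(C\Gamma,\mathcal V)$. Since $\mathcal V$ is a sheaf, Lemma 3.1(3) and the consequences of (1) show that the latter takes colimits in $\Gamma$ to limits and inverts simplex equivalences. By Lemma 4.3, the subtype is defined by a condition on each simplex of $\Gamma$. By Lemma 2.1, each simplex of a colimit merely factors through one of its constituents. Hence $\mathsf{Diag}$ also takes colimits to limits and inverts simplex equivalences.

Lemma 2.5 gives a type $X$ and a diagram $\xi$ over it with $[\Delta^l,X]\simeq\mathsf{Diag}(\Delta^l)$ for all $l$. Put $\mathsf{Type}=\boxtimes X$. By Corollary 2.4, $\xi$ extends to a diagram $\mathbf E$ over $\mathsf{Type}$, and the theorem holds when $\Gamma$ is a simplex.

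The displayed map is given by $g\mapsto\mathbf E\circ Cg$, so it is compatible with colimit cocones. Both of its sides take colimits to limits and invert simplex equivalences. The general case follows by cell induction. ∎

### 4.3 Unstraightening

A diagram $E$ over $\Gamma$ determines an ordinary family
$$\mathsf{Un}(E):\Gamma\to\mathcal U,\qquad\mathsf{Un}(E)(\gamma)=\textstyle\prod_{i:\mathbb I}E(i,\lambda\_.\gamma).$$
This commutes with pullback and acts on maps of diagrams. We define $\mathsf{El}=\mathsf{Un}(\mathbf E)$.

Every arrow $u:\mathbb I\to\Gamma$ has a canonical lift starting at any $a:\mathsf{Un}(E)(u\,0)$. Let $\ell_i$ be the lift of $a(i)$ along $Cu:\mathbb J_i\to C\Gamma(i)$, and put $h(y)=\lambda i.\,\ell_i(\lambda\_.y)$. We call $h$ the *horizontal lift* and write $u_!\,a=h(1)$. Maps of diagrams preserve horizontal lifts. For a diagram pulled back from a point, horizontal lifts are constant.

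## 5. The category of types

### 5.1 Diagrams over a point

A diagram over $1$ is a sheaf $Z$ over $\mathbb I$ such that each $Z(i)$ is $\mathbb J_i$-null, and $\mathsf{Un}\,Z=\prod_iZ(i)$. We show that every type has exactly one presentation of this kind.

**Proposition 5.1.** *The map $\mathsf{Un}:\mathsf{Diag}(1)\to\flat\mathcal U$ is an equivalence, as is $\mathsf{Map}(Z,Z')\to[\mathsf{Un}\,Z,\mathsf{Un}\,Z']$ for all $Z,Z'$.*

*Proof.* Let $Z$ be a diagram over $1$. We first show that restriction along $T_{k,0}\subseteq\mathbb I^k\times\mathbb I$ is an equivalence
$$[\mathbb I^k,\mathsf{Un}\,Z]\simeq Z_{k,0}.\tag{3}$$
The test equivalence $T_{0,1}\to C\mathbb I$ has components $\{j\mid j\le i\}\to\mathbb J_i$. By Lemma 3.1(3), $Z(i)$ is therefore also null for $\{j\mid j\le i\}$. The map $r(x)=x\vee i$ retracts $\mathbb I^k$ onto the fiber of $T_{k,0}$ over $i$. The path $j\mapsto x\vee j$, for $j\le i$, joins $x$ to $r(x)$. Every function into $Z(i)$ is constant along this path, so precomposition with $r$ is inverse to restriction. This proves (3). By Corollary 4.4, $\mathsf{Un}$ reflects equivalences.

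Next let $\kappa_A:A\times\mathbb I\to DA$ be $(a,i)\mapsto(i,\lambda\_.a)$. We claim that precomposition with $\kappa_A$ is an equivalence
$$\mathsf{Map}_{\mathbb I}(DA,Z)\simeq[A,\mathsf{Un}\,Z].\tag{4}$$
For $A=\mathbb I^k$ this follows from (3), since the composite $T_{k,0}\to\mathbb I^k\times\mathbb I\to D\mathbb I^k$ is a test equivalence. If $A=\operatorname{colim}A_\alpha$, then $\kappa_A$ is $\operatorname{colim}\kappa_{A_\alpha}$ followed by the test equivalence $\operatorname{colim}DA_\alpha\to DA$. So (4) holds for all $A$ by cell induction.

For small $A$, put $\hat A=\bigcirc DA$. Then $\hat A_{k,l}\simeq[\mathbb I^k,A]$ by (1) and Lemma 3.1(1), so $\hat A$ is a diagram by Lemma 4.3. By (3) and (A2), the map $A\to\mathsf{Un}\,\hat A$ induced by $\kappa_A$ is an equivalence. Thus $\mathsf{Un}$ is surjective, and (4) says that it is an equivalence on maps out of $\hat A$.

Taking $A=\mathsf{Un}\,Z$ gives a map $\hat A\to Z$ that $\mathsf{Un}$ inverts, hence an equivalence. So $\mathsf{Un}$ is an equivalence on all types of maps, and it is an embedding by univalence. ∎

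### 5.2 Diagrams over simplices

For a diagram $A$ over $\Gamma$, write $A[X]$ for its pullback to $\Gamma\times X$. For a diagram $E$ over $\Gamma\times\Delta^n$, write $E^m$ for its restriction to the vertex $m$. Transport along an edge gives $\mathsf{tr}_{mm'}:E^m\to E^{m'}$. By Lemma 4.2, restriction is an equivalence
$$\mathsf{Map}(A[\Delta^n],E)\simeq\mathsf{Map}(A,E^0).\tag{5}$$

The map corresponding to $g:A\to E^0$ restricts to a lift along every edge, so its value at the vertex $m$ is $\mathsf{tr}_{0m}\circ g$. Taking $g=\mathrm{id}$ shows that $\mathsf{tr}_{12}\circ\mathsf{tr}_{01}=\mathsf{tr}_{02}$. Transport in $A[\mathbb I]$ is the identity.

**Proposition 5.2.** *The assignment $E\mapsto(E^0\to E^1\to\dots\to E^n)$ is an equivalence from $\mathsf{Diag}(\Gamma\times\Delta^n)$ to the type of chains of $n$ maps between diagrams over $\Gamma$.*

*Proof.* The case $n=0$ is trivial. For $n\ge1$, let $F\subseteq\Delta^n$ be the face with vertices $1,\dots,n$. By induction it suffices to show that
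$$\rho(E)=(E^0,\ E|_{\Gamma\times F},\ \mathsf{tr}_{01})$$
is an equivalence onto the type of triples $(A,G,f)$ with $A:\mathsf{Diag}(\Gamma)$, $G:\mathsf{Diag}(\Gamma\times F)$ and $f:\mathsf{Map}(A,G^1)$.

Fix such a triple. By (5), $f$ extends uniquely to a map $A[F]\to G$. Regard $A[F]$ and $G$ as types over $C(\Gamma\times\Delta^n)$ through the inclusion of $C(\Gamma\times F)$, and define
$$M=\bigcirc\big(A[\Delta^n]\sqcup_{A[F]}G\big).$$
A simplex $\sigma$ of $\Delta^n$ lies in $F$ exactly when $\sigma(0)\ne0$. By Lemmas 2.1 and 3.1(1), for any simplex $(\gamma,\sigma)$ of $\Gamma\times\Delta^n$ we have
$$M_k\langle\gamma,\sigma\rangle\simeq\begin{cases}A_k\langle\gamma\rangle&\text{if }\sigma(0)=0,\\ G_k\langle\gamma,\sigma\rangle&\text{otherwise.}\end{cases}$$
Restricting to the initial vertex does not change which case applies, so $M$ is a diagram by Lemma 4.3.

For any diagram $E$ over $\Gamma\times\Delta^n$, the universal property of $M$ and two uses of (5) give
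$$\mathsf{Map}(M,E)\simeq\sum_{g:\mathsf{Map}(A,E^0)}\ \sum_{h:\mathsf{Map}(G,E|_{\Gamma\times F})}\big(\mathsf{tr}_{01}\circ g=h^1\circ f\big).$$
By the formula for $M_k$ and Corollary 4.4, a map $M\to E$ is an equivalence exactly when $g$ and $h$ are. By univalence, the fiber of $\rho$ over $(A,G,f)$ is therefore the type of diagrams $E$ with a crisp equivalence $M\simeq E$. This type is contractible. ∎

### 5.3 $\mathsf{Type}$ is Segal and Rezk

**Theorem 5.3 (Straightening).** *$\mathsf{Type}$ is a category. For every type $\Gamma$ and all crisp $F,G:\Gamma\to\mathsf{Type}$, transport is an equivalence*
$$\hom_{\Gamma\to\mathsf{Type}}(F,G)\simeq\mathsf{Map}(F^*\mathbf E,G^*\mathbf E)$$
*that preserves identities and composition.*

*Proof.* The type $\mathsf{Type}$ is simplicial by construction. The horn $\Lambda^2_1$ is the pushout of two edges along a vertex. By Theorem 4.5 and Proposition 5.2, both sides of
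$$[\Gamma\times\Delta^2,\mathsf{Type}]\to[\Gamma\times\Lambda^2_1,\mathsf{Type}]$$
are the type of chains of two maps of diagrams over $\Gamma$, compatibly with restriction. Letting $\Gamma$ range over cubes, (A2) shows that $\mathsf{Type}$ is Segal.

By (C1) and (A1), $\hom(F,G)$ is now discrete. It is thus the fiber of $[\Gamma\times\mathbb I,\mathsf{Type}]\to[\Gamma,\mathsf{Type}]^2$ over $(F,G)$. Proposition 5.2 identifies this fiber with $\mathsf{Map}(F^*\mathbf E,G^*\mathbf E)$. Identities and composites are preserved by the remarks following (5).

For the Rezk condition, let $\mathsf{Iso}$ be the type of isomorphisms of $\mathsf{Type}$. An element of $[\Gamma,\mathsf{Iso}]$ is a crisp isomorphism in $\Gamma\to\mathsf{Type}$. By the previous paragraph, this is a map of diagrams with a left and a right inverse, hence an equivalence of diagrams. By univalence, the source map $[\Gamma,\mathsf{Iso}]\to\mathsf{Diag}(\Gamma)$ is an equivalence. So $\mathsf{Iso}\to\mathsf{Type}$ is an equivalence by (A2), and so is its section $\mathsf{Type}\to\mathsf{Iso}$. ∎

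Theorems 4.5 and 5.3 are part 3 of Theorem 1.1. Taking $\Gamma=1$ and applying Proposition 5.1 gives parts 1 and 2.

**Corollary 5.4 (Directed univalence).** *$\mathsf{El}$ induces $\flat\mathsf{Type}\simeq\flat\mathcal U$. For crisp $A,B:\mathsf{Type}$, the assignment $u\mapsto u_!$ induces an equivalence $\hom(A,B)\simeq[\mathsf{El}\,A,\mathsf{El}\,B]$ that preserves identities and composition.*

## 6. Recovering the category of categories

For a map $\alpha:F_0\to F_1$ of families over $X$, the *directed gluing* [WL20, GWB24, GWB26] is the family over $X\times\mathbb I$ given by
$$\mathsf{Gl}(\alpha)(x,y)=\textstyle\sum_{b:F_1x}\big(y=0\to\mathrm{fib}_{\alpha x}(b)\big).$$
We use "cocartesian" in the sense of [GWB26], which includes simplicial fibers. Cocartesian lifts are unique and stable under pullback, and a cocartesian family over a point is a category [BW23]. Cubes are categories [GWB24]. We also need the following.

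**Proposition 6.1** ([GWB26, §§3–5]).

1. *The subtype $\mathsf{Cat}\subseteq\mathcal U$ is a category. A family factors through it exactly when it is cocartesian. For crisp $A,B$, cocartesian transport gives $\hom_{\mathsf{Cat}}(A,B)\simeq[A,B]$.*
2. *Let $X$ be a category and $\alpha$ a cocartesian functor between cocartesian families over $X$. Then $\mathsf{Gl}(\alpha)$ is cocartesian. For $X=1$ and crisp $a$, the arrow $\lambda y.\,(\alpha\,a,\lambda\_.(a,\mathsf{refl}))$ is cocartesian.*

To see that $\alpha$ is a cocartesian functor, it suffices to check that it preserves the cocartesian lifts of crisp arrows at crisp points. This follows from [BW23, Theorem 5.3.19], because invertibility of the Beck–Chevalley transformation can be tested at crisp points [GWB26, §2.4].

Our first step holds for arbitrary diagrams. Let $E$ be a diagram over $\Gamma\times\mathbb I$. Transport along $e\mapsto(c,d\vee e)$ defines a map of diagrams $\tau:E\to E^1[\mathbb I]$. It restricts to $\mathsf{tr}_{01}$ over $0$ and to the identity over $1$.

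**Lemma 6.2.** *There is an equivalence $\mathsf{Un}(E)\simeq\mathsf{Gl}(\mathsf{Un}\,\mathsf{tr}_{01})$ under which $\mathsf{Un}\,\tau$ is the first projection.*

*Proof.* Suppressing constant functions from the notation, consider this square of sheaves over $(i,\gamma,y):\mathbb I\times\Gamma\times\mathbb I$:
$$\begin{array}{ccc}E(i,\gamma,y)&\longrightarrow&\big(y=0\to E(i,\gamma,y)\big)\\ \downarrow{\scriptstyle\tau}&&\downarrow{\scriptstyle\tau}\\ E(i,\gamma,1)&\longrightarrow&\big(y=0\to E(i,\gamma,1)\big).\end{array}$$
We show that it is a pullback by checking sections over a test. Let $v:T_{k,l}\to\mathbb I$ be the $y$-component of the test. There are two cases.

- Suppose $v=1$ at the first vertex of $[l]$. Then $v=1$ on the whole fiber over $i=1$, so the left map is an equivalence on sections. The subtype $v=0$ lies over $i=0$, so both types of sections on the right are contractible.
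- Suppose $v=0$ at that vertex. Then the subtype $v=0$ is $T_{k,l'}$ for an initial segment $[l']\subseteq[l]$. Both horizontal maps are equivalences on sections by Lemma 4.3.

By Lemma 3.1(2), the square is a pullback. Now apply $\prod_i$, which commutes with pullbacks and with $(y=0\to-)$. Under $y=0$ the right-hand map is $\mathsf{Un}\,\mathsf{tr}_{01}$, so the resulting pullback is the gluing type. ∎

**Lemma 6.3.** *Let $E$ be a diagram over $\Gamma$ such that $\mathsf{Un}(E)(\gamma)$ is a category for every crisp $\gamma$. Then $\mathsf{Un}(E)$ is cocartesian, and its crisp horizontal lifts are cocartesian arrows.*

*Proof.* The case $\Gamma=1$ is immediate. Let $\Gamma=\mathbb I$ and $\alpha=\mathsf{Un}\,\mathsf{tr}_{01}$. Every map of categories is a cocartesian functor over a point. So $\mathsf{Un}(E)\simeq\mathsf{Gl}(\alpha)$ is cocartesian by Proposition 6.1(2).

A section of $\mathsf{Gl}(\alpha)$ consists of an arrow $\beta$ in the codomain of $\alpha$ and an element of $\mathrm{fib}_\alpha(\beta\,0)$. For a horizontal lift, $\beta$ is constant, because $\tau$ preserves horizontal lifts and $E^1[\mathbb I]$ is pulled back from a point. By path induction, such a section has the form in Proposition 6.1(2), so it is cocartesian.

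For general $\Gamma$, the second assertion follows from the first. Indeed, a crisp cocartesian lift remains cocartesian after restriction to its base arrow, and there it equals the horizontal lift by uniqueness.

Next we prove the first assertion for cubes by induction. If $\Gamma=\mathbb I^n\times\mathbb I$, then $\mathsf{Un}(E^0)$ and $\mathsf{Un}(E^1)$ are cocartesian. The map $\mathsf{Un}\,\mathsf{tr}_{01}$ preserves horizontal lifts, so it is a cocartesian functor. Lemma 6.2 and Proposition 6.1(2) show that $\mathsf{Un}(E)$ is cocartesian.

Finally, for any $\Gamma$, the subtype $\mathsf{Un}(E)^{-1}(\mathsf{Cat})\subseteq\Gamma$ now contains every cube. It is all of $\Gamma$ by (A2). ∎

**Theorem 6.4.** *The subtype $W=\mathsf{El}^{-1}(\mathsf{Cat})$ is the full subcategory of $\mathsf{Type}$ spanned by the categories, and $\mathsf{El}:W\to\mathsf{Cat}$ is an equivalence.*

*Proof.* By Lemma 6.3, a map $\Gamma\to\mathsf{Type}$ lands in $W$ exactly when it sends each crisp point to a category. This is fullness.

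It also follows that $[-,W]$ inverts every map that is surjective on crisp points and inverted by $[-,\mathsf{Type}]$. By (A2), being a category amounts to inverting the following maps:

- the product of a cube with $\Lambda^2_1\to\Delta^2$;
- the product of a cube with the map from the walking isomorphism to $1$;
- the pullback to a cube of $\{j\le j'\vee j'\le j\}\subseteq\mathbb I^2$.

All of these are surjective on crisp points, so $W$ is a category.

The map $W\to\mathsf{Cat}$ is essentially surjective by Corollary 5.4. For crisp $A,B:W$, both hom-types are equivalent to $[\mathsf{El}\,A,\mathsf{El}\,B]$, one by horizontal transport and the other by cocartesian transport. These transports agree by Lemma 6.3. So the map is fully faithful, and (C2) applies. ∎

This completes the proof of Theorem 1.1. In particular, over any type $\Gamma$, unstraightening identifies the diagrams whose crisp fibers are categories with the cocartesian families.

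## 7. Sharpness and examples

### 7.1 No subtype of the universe suffices

One would like Theorem 1.1 to hold with $\mathsf{El}$ an embedding, as it is for $\mathsf{Cat}$. This is impossible for any construction, even if we ask only for simplicial types and give up directed univalence.

**Proposition 7.1.** *No Segal and Rezk subtype $V\subseteq\mathcal U$ contains the simplicial type $\sharp\mathsf{Bool}$.*

*Proof.* Put $A=\sharp\mathsf{Bool}$. By (A1), $[-,A]$ inverts every map that is an equivalence on crisp points, so $A$ is simplicial.

Suppose that $A$ lies in $V$. By univalence and the Rezk condition, $A\simeq A$ is a subtype of $\hom_V(A,A)$, which is $\mathbb I$-null by (C1). Since $\mathbb I$ is inhabited, subtypes of $\mathbb I$-null types are $\mathbb I$-null. So every path $\mathbb I\to(A\simeq A)$ is constant.

However, $A$ is a group under exclusive or, because $\sharp$ preserves products. The equivalence $\flat\mathbb I\simeq\mathsf{Bool}$ transposes to a map $g:\mathbb I\to A$. Translation by $g(i)$ is a path of automorphisms of $A$. Its constancy gives a crisp identification $g(0)=g(1)$, which contradicts $\flat\sharp\mathsf{Bool}\simeq\mathsf{Bool}$. ∎

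### 7.2 Limits, colimits and nerves

**Corollary 7.2.** *For every small type $\Gamma$, the constant-diagram functor $\mathsf{Type}\to(\Gamma\to\mathsf{Type})$ has both adjoints. The inclusion $\mathsf{Cat}\simeq W\subseteq\mathsf{Type}$ has a left adjoint.*

*Proof.* Let $E$ be a diagram over $\Gamma$. Considering constant paths shows that each $E(i,c)$ is $\mathbb J_i$-null. So $Z(i)=\prod_cE(i,c)$ is a diagram over $1$. Let $Z'(i)$ be the nullification of $\sum_cE(i,c)$ at $\mathbb J_i$ and at the propositions defining $\bigcirc_i$. This too is a diagram over $1$.

For every diagram $A$ over $1$, the evident maps $Z[\Gamma]\to E\to Z'[\Gamma]$ induce
$$\mathsf{Map}(A,Z)\simeq\mathsf{Map}(A[\Gamma],E),\qquad\mathsf{Map}(Z',A)\simeq\mathsf{Map}(E,A[\Gamma]).$$
Theorem 5.3 and (C3) give the two adjoints.

Categories are the local types for a small family of maps, so each small type has a reflection into them [RSS20]. Corollary 5.4 and (C3) turn these reflections into a left adjoint. ∎

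Every small type $X$ also acquires a coherent nerve. By (C1), $\hom_{\mathsf{Type}}(-,X)$ is a contravariant family, and its fiber at a crisp $K$ is $[K,X]$. Restricting to the full subcategory of $\mathsf{Cat}$ on the simplices assembles the types $[\Delta^n,X]$ into a simplicial space, with no Segal condition on $X$.

Similarly, the full-subcategory construction of [GWB24, §7] now yields categories of sets, of simplicial types, and of Segal types that need not be Rezk. In each of them the morphisms are the ordinary functions.

## 8. Conclusions and related work

TTT defines the category of all its own small crisp types, with directed univalence and straightening over any base. The restriction to categories in [GWB26] can be dropped entirely. The price is that the category is no longer a subtype of the universe, and Proposition 7.1 shows that this price is unavoidable.

### 8.1 Related work

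**Directed univalent universes.** The closest work is [GWB26], which supplies our setting and the results on $\mathsf{Cat}$ used in Section 6. It follows [LOPS18, WL20, GWB24] in using the right adjoint (A3) to cut a subtype out of a universe. We use that adjoint only in Lemma 2.1, and build the classifying type by attaching cells. Our route from chains of maps to the Segal and Rezk conditions follows [GWB26].

Cavallo, Riehl and Sattler [CRS26] prove directed univalence for left fibrations of simplicial objects in any ∞-topos. Sattler and Wärn [SW26] construct universal cocartesian fibrations model-independently, also by an iterated colimit, and Cisinski and Nguyen [CN22] construct one for quasicategories. The fibers in these works are groupoids or categories.

**Bisimplicial methods.** Outside type theory, it is well known that diagrams of simplicial spaces can be encoded as levelwise left fibrations of bisimplicial spaces [BdB18, Ras21]; see also [Nui21]. Our diagrams are modeled on that idea, and the condition in Lemma 4.3 is the usual initial-vertex criterion [KV14]. The operation $\mathsf{Un}$ is an analogue of the Artin–Mazur codiagonal [AM66] and of Lurie's relative nerve [Lur09, §3.2.5]. The total type of $C\Gamma$ is the partial map classifier, whose relation to cones is studied in [BSWY26]. The new point here is that TTT already contains the second direction, so that this encoding applies to the theory's own types.

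**Coherence problems.** Semisimplicial types and the category of types have been approached through other extensions of homotopy type theory, such as [CK18, KS23]. A recent preprint [Coh26] adds an axiom under which all small types are null for an interval. Our theorem concerns the crisp types of TTT, which are generally not null, and makes no claim about plain homotopy type theory.

### 8.2 Future work

Two questions are left open here. The first is to prove inside TTT that the nerve identifies $\mathsf{Type}$ with presheaves on the category of cubes, as the intended model suggests. The second is to determine the full subcategories of $\mathsf{Type}$ on which $\mathsf{El}$ is an embedding. By Theorem 6.4 and Proposition 7.1, these include $\mathsf{Cat}$ but not $\mathsf{Type}$ itself.
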